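# The minimum fixation time of the Moran process on undirected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time that a successful mutant needs to take over a population is a basic measure of the speed of evolution. In a well-mixed population of size $n$, it is of order $n^2$ steps of the Moran process for a neutral mutant and $n\log n$ steps for an advantageous one. How far population structure can shorten this time has remained open. In this paper, the minimum fixation time over all connected undirected graphs is determined up to absolute constant factors, uniformly in the fitness $r\ge1$. In the neutral case it is of order $n(\log n)^3/(\log\log n)^2$, which closes the gap between the previously known bounds $n\log n$ and $n^2$. For fixed $r\in(1,2]$ it is of order $(r-1)^{-2/3}n\log n$, so the well-mixed population is not the fastest when selection is weak. The proofs combine martingale arguments with an analysis of ancestral lineages.

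## 1. Introduction

A central question of evolutionary graph theory [12] is how the structure of a population affects the time to fixation of a mutant. Individuals occupy the vertices of a graph and place their offspring on neighbouring vertices. The benchmark is the complete graph $K_n$. There, a neutral mutant that fixes takes $(n-1)^2$ steps on average, and a mutant of fixed fitness $r>1$ takes
$$
(1+o(1))\,\frac{r+1}{r-1}\,n\log n \tag{1}
$$
steps [13]. Structure usually slows fixation [7], and exhaustive computations on small undirected graphs found none that is faster than $K_n$ [13]. For a related process with edge updating, Haslegrave and Puljiz [10] proved that $K_n$ is the fastest regular graph.

For general graphs, the question has remained open. Tkadlec, Pavlogiannis, Chatterjee and Nowak [13] asked whether some family of graphs has a better asymptotic fixation time than $K_n$. Brewster et al. [2] recently studied the neutral case on undirected graphs. They proved a lower bound of order $n\log n$, found no graph attaining it under birth–death updating, and posed the problem of the gap between this bound and the order $n^2$ of $K_n$.

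In this paper, we settle both questions for unweighted undirected graphs. We show that the minimum fixation time has the order of
$$
\Phi(n,r)=n\log n\cdot\min\left\{1+(r-1)^{-2/3},\ \Big(\frac{\log n}{\log\log n}\Big)^{2}\right\}, \tag{2}
$$
where $0^{-2/3}=\infty$. Earlier lower bounds are all of order $n\log n$. Besides that of [2], they cover absorption times on regular graphs [5] and on graphs with fixation probability bounded away from zero [13], and the limit $r\to\infty$ [11].

Formula (2) reflects a trade-off. Ancestral lineages prefer vertices of small degree, so a graph can direct all ancestry into a small core. If the core is large, fixation inside it is slow. If it is small, the degrees must increase so steeply that lineages drift towards it only weakly. With a core of size $e^K$, these two effects cost about $K/(r-1)$ and $(\log n)^3/K^2$ generations, respectively. We show that no graph avoids both costs, and we construct graphs that balance them.

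We remark that several of our tools are standard. The weights $1/\deg(x)$ appear in [1, 4], an exponential supermartingale built from them in [9], and the continuous-time process in [5]. The use of ancestral lineages on graphs goes back at least to [6]. Degree differences were used to imitate edge directions in [8], and Lemma 7 is a bound of the growth-versus-spectrum type introduced by Brooks [3]. We prove the forms that we need.

The paper is organized as follows. Section 2 describes the model, Section 3 states the results, and Section 4 proves them. Section 5 discusses their scope. Three elementary estimates are collected in the Appendix.

## 2. Model and notation

Let $G$ be a connected simple graph with vertex set $V$, $|V|=n$, and degrees $d_x$. Each vertex holds a resident of fitness $1$ or a mutant of fitness $r\ge1$. In one step, a vertex is chosen with probability proportional to its fitness, and its type is copied to a uniformly chosen neighbour. We write $s=r-1$ and $L=\log n$. Logarithms without a base are natural. The letters $c,C$ denote positive absolute constants that may change from line to line, and $n$ is assumed to exceed an absolute constant.

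**Definition 1** ($\tau_r(G,v)$, fixation time). Let $N$ be the number of steps until only one type remains, and let $\mathrm{Fix}$ be the event that this type is the mutant. For an initial mutant set $S$, put $\rho(S)=\mathbb P_S(\mathrm{Fix})$. For a single mutant at $v$, put $\rho_v=\rho(\{v\})$ and $\tau_r(G,v)=\mathbb E_v[N\mid\mathrm{Fix}]$.

**Definition 2** ($\tau(G)$, consensus time). Start with $n$ distinct types, all of fitness $1$. Then $\tau(G)$ is the expected number of steps until only one type remains.

**Definition 3** ($\mu$, vertex weights). Put
$$
\mu_x=\frac1{d_x},\qquad Z=\mu(V),\qquad Y(S)=\frac{\mu(S)}Z,\qquad W=Z\min_x d_x .
$$
Thus $1\le Z\le n$, $Z\le W$, and $Y(\{x\})\le 1/W$ for all $x$.

Inner products and norms are taken in $L^2(\mu)$. Define
$$
Bf(y)=\sum_{x\sim y}\frac{f(x)}{d_x},\qquad q=B1,\qquad \Delta f=Bf-qf .
$$
Note that $\sum_yq(y)=n$. The operator $\Delta$ generates the motion of a neutral ancestral lineage. Both $B$ and $\Delta$ are self-adjoint, and
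$$
\mathcal E(f):=-\langle f,\Delta f\rangle=\sum_{\text{edges }xy}\frac{(f(x)-f(y))^2}{d_xd_y}.
$$
The Cauchy–Schwarz inequality over ordered pairs of neighbours gives
$$
\langle g,Bf\rangle=\sum_{y}\sum_{x\sim y}\frac{g(y)}{d_y}\frac{f(x)}{d_x}\le\|g\|\,\|f\|. \tag{3}
$$

We mostly work in continuous time, where each individual reproduces at a rate equal to its fitness. The sequence of reproduction events is the process above. Let $S_t$ be the mutant set, $T$ the absorption time and $\mathcal L$ the generator. Write $\eta=1_S$ and $\zeta=1-\eta$. Applying $\mathcal L$ to each coordinate gives
$$
\mathcal L\eta=\Delta\eta+s\,\zeta\,B\eta,\qquad \mathcal L\zeta=\Delta\zeta-s\,\zeta\,B\eta . \tag{4}
$$
If $s\le1$, the total reproduction rate lies between $n$ and $2n$. Chernoff bounds for Poisson variables then give
$$
\begin{aligned}
\mathbb P(N\le nt/2,\ \mathrm{Fix})&\le\mathbb P(S_t=V)+e^{-nt/8},\\
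\mathbb P(N>4nt)&\le\mathbb P(T>t)+e^{-2nt/3}.
\end{aligned} \tag{5}
$$

## 3. A summary of results for the minimum fixation time

Both theorems hold for every starting vertex, and hence for any rule for placing the initial mutant.

**Theorem 1.** *For every $r\ge1$, every connected graph $G$ on $n$ vertices and every vertex $v$,*
$$\tau_r(G,v)\ge c\,\Phi(n,r).$$

**Theorem 2.** *For every $r\ge1$ and every sufficiently large $n$, there is a connected graph $G$ on $n$ vertices such that, for every vertex $v$,*
$$\tau_r(G,v)\le C\,\Phi(n,r).$$

**Corollary 3.** *The minimum consensus time over connected graphs on $n$ vertices satisfies*
$$
\min_G\tau(G)=\Theta\!\left(\frac{n(\log n)^3}{(\log\log n)^2}\right).
$$

**Corollary 4.** *Fix $r>1$. For all sufficiently large $n$, depending on $r$, the ratio of $\min_G\max_v\tau_r(G,v)$ to the fixation time on $K_n$ lies between two absolute constant multiples of $\min\{1,(r-1)^{1/3}\}$.*

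Thus, for fixed $r>1$, no undirected family improves on the order $n\log n$. However, $K_n$ can be beaten by an arbitrarily large factor if $r$ is close enough to $1$.

## 4. Proofs of the main results

Sections 4.1–4.3 prove the lower bound, and Sections 4.4–4.7 prove the upper bound.

### 4.1. A martingale property

**Proposition 5.** *For every $S\subseteq V$ and $t\ge0$:*

(a) *$\rho(S)\ge Y(S)$; in particular, $\rho_v\ge n^{-2}$.*

(b) *$\rho(S)\ge1-r^{-WY(S)}$.*

(c) *$\mathbb P_S(S_t=V)\le e^{st}\sqrt{Y(S)}$.*

*Proof.* By (4), $\mathcal LY=s\langle\zeta,B\eta\rangle/Z\ge0$. So $Y(S_t)$ is a bounded submartingale, and (a) follows by optional stopping.

For (b), put $\omega_x=WY(\{x\})\in(0,1]$. An edge with $x\in S$ and $y\notin S$ contributes to $\mathcal Lr^{-WY}$ a positive multiple of
$$
r\,\frac{r^{-\omega_y}-1}{\omega_y}+\frac{r^{\omega_x}-1}{\omega_x}\le r(r^{-1}-1)+(r-1)=0,
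$$
where we used convexity of $\omega\mapsto r^{\pm\omega}$. Hence $r^{-WY(S_t)}$ is a supermartingale. It equals $1$ on extinction, which gives (b).

For (c), put $p_t(y)=\mathbb P_S(y\in S_t)$. By (4), $\partial_tp_t\le(\Delta+sB)p_t$. By (3), it follows that $\|p_t\|\le e^{st}\|p_0\|=e^{st}\sqrt{\mu(S)}$. Finally, $p_t(y)\ge\mathbb P_S(S_t=V)$ for every $y$. ∎

### 4.2. Two obstructions to rapid fixation

The first obstruction arises when the weight $\mu$ is spread over many vertices.

**Proposition 6.** *Suppose $s\le1$, $t\ge1$ and $W\ge10^6t^2e^{2st}$. Then $\mathbb P_v(S_t=V)\le\rho_v/2$.*

*Proof.* For a level $y_0\in[1/W,1/2]$, let $\sigma$ be the first time at which $Y\ge y_0$. Fixation requires $\sigma<\infty$, and then $y_0\le Y(S_\sigma)\le y_0+1/W$. By the strong Markov property, it suffices to find $y_0$ such that
$$
\mathbb P_S(S_t=V)\le\rho(S)/2\quad\text{whenever } y_0\le Y(S)\le y_0+1/W .
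$$

If $st\ge1/100$, take $y_0=1/W$. Proposition 5 gives $\rho(S)\ge s/2\ge1/(200t)$ and
$$\mathbb P_S(S_t=V)\le e^{st}\sqrt{2/W}\le\frac1{400t}.$$

If $st<1/100$, take $y_0=1/2$, so that $\rho(S)\ge1/2$. By (3), we always have $\langle\zeta,B\eta\rangle\le Z/2$. The drift of $Y$ is therefore at most $s/2$. Its quadratic variation accrues at rate at most
$$\frac{(r+1)\langle\zeta,B\eta\rangle}{ZW}\le\frac3{2W}.$$
For $Y$ to equal $1$ at time $t$, its martingale part must exceed $1/3$. By Chebyshev's inequality, this has probability at most $14t/W\le1/4$. ∎

The second obstruction arises when $Z$ is small. In that case, lineages leave the vertices of large degree slowly. Put
$$
U=\{x:d_x\ge n^{9/10}\},\qquad K=\lceil\log_2Z\rceil+1,\qquad w=\frac{L}{20K}.
$$

**Lemma 7.** *If $w\ge2$, there is a function $f$ with $0\le f\le1_U$, $\|f\|^2\ge1/2$ and $\mathcal E(f)\le4w^{-2}\|f\|^2$.*

*Proof.* Put $\ell(x)=\log(n/d_x)$ and
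$$
z(b)=\sum_x\mu_x\min\{1,e^{b-\ell(x)}\}=\sum_x\min\{1/d_x,\ e^b/n\}.
$$
This function is nondecreasing, with $z(0)=1$ and $z\le Z<2^K$. Hence some $b\in\{2w,4w,\dots,2Kw\}$ satisfies $z(b)\le2z(b-2w)$.

Let $f$ equal $1$ where $\ell\le b-w$ and $0$ where $\ell\ge b$, and let it be linear in $\ell$ in between. Since $b\le L/10$, it is supported in $U$. Splitting the sum according to whether $\ell(x)\le b-w$, we get
$$
z(b-2w)\le\|f\|^2+e^{-w}z(b-w)\le\|f\|^2+2e^{-2}z(b-2w).
$$
Consequently, $\|f\|^2\ge z(b-2w)/2\ge1/2$ and $z(b)\le4\|f\|^2$.

Now consider an edge $xy$ with $d_x\le d_y$ and $f(x)\ne f(y)$. Then $\delta=\min\{\ell(x),b\}-\ell(y)$ is positive, and
$$
\frac{(f(x)-f(y))^2}{d_xd_y}\le\frac{\delta^2e^{-\delta}}{w^2}\cdot\frac{\min\{1,e^{b-\ell(x)}\}}{d_x^2}.
$$
We have $\delta^2e^{-\delta}\le1$, and each $x$ lies on $d_x$ edges. Summing gives $\mathcal E(f)\le z(b)/w^2$. ∎

**Proposition 8.** *Suppose $s\le1$, $w\ge2$, $t\le L^3$ and $t(8w^{-2}+s)\le L/6$. Then $\mathbb P_v(S_t=V)\le\rho_v/2$.*

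*Proof.* Let $\Delta_U=1_U(\Delta-sq)1_U$, acting on functions supported in $U$. It is self-adjoint and generates a sub-Markov semigroup. Thus $u_a=e^{a\Delta_U}1_U$ takes values in $[0,1]$. By (4), we have $\mathcal L\zeta\ge\Delta_U(\zeta1_U)$ on $U$. It follows that
$$
R_a=\langle u_{t-a},\zeta_a\rangle,\qquad0\le a\le t,
$$
has nonnegative drift. Moreover, $R_t=0$ on the event $\{S_t=V\}$.

We first bound $R_0$. Take $f$ from Lemma 7. By (3),
$$\langle f,qf\rangle=\langle f,Bf\rangle+\mathcal E(f)\le\|f\|^2+\mathcal E(f),$$
so $-\langle f,\Delta_Uf\rangle\le(8w^{-2}+s)\|f\|^2$. Positivity of the semigroup, followed by Jensen's inequality for the spectral measure of $f$, gives
$$
\langle1_U,u_t\rangle\ge\langle f,e^{t\Delta_U}f\rangle\ge\|f\|^2e^{-t(8w^{-2}+s)}\ge\tfrac12n^{-1/6}.
$$
The initial mutant removes at most $n^{-9/10}$ from this quantity. Hence $R_0\ge n^{-1/5}$.

The jumps of $R$ have size at most $n^{-9/10}$. A vertex $y$ changes type at rate at most $2q(y)$, so the squared jumps accrue at rate at most
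$$2\sum_{y\in U}q(y)\mu_y^2\le2n^{-4/5}.$$
Take $\theta=n^{3/10}$, and use $e^x\le1+x+x^2$ for $|x|\le1$. The drift of $e^{-\theta R}$ is then at most $2\theta^2n^{-4/5}e^{-\theta R}$. Therefore,
$$
\mathbb P_v(S_t=V)\le\mathbb E_ve^{-\theta R_t}\le\exp\big(-n^{1/10}+2tn^{-1/5}\big)\le\tfrac12n^{-2}.
$$
Proposition 5(a) completes the proof. ∎

### 4.3. Proof of Theorem 1

If $s>1$, then $\Phi\le2nL$. The claim follows from Fact 1 in the Appendix and the bound $\rho_v\ge n^{-2}$.

Suppose $s\le1$. For a small absolute constant $\varepsilon$, put
$$
t=\varepsilon L\min\{s^{-2/3},\ (L/\log L)^2\}.
$$
Then $1\le t\le L^3$, and
$$
st\le\varepsilon L,\qquad s^2t^3\le\varepsilon^3L^3,\qquad t(\log L)^2\le\varepsilon L^3 . \tag{6}
$$
If $W\ge10^6t^2e^{2st}$, Proposition 6 applies.

Otherwise, since $Z\le W$, we have $K\le C(st+\log L)$. For small $\varepsilon$, this gives $w\ge2$. By (6), it also gives
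$$
t(8w^{-2}+s)\le\frac{Ct\,\big(s^2t^2+(\log L)^2\big)}{L^2}+st\le C\varepsilon L\le L/6 .
$$
So Proposition 8 applies.

In both cases, $\mathbb P_v(S_t=V)\le\rho_v/2$. By (5), $\mathbb P_v(N\le nt/2\mid\mathrm{Fix})\le3/4$. Thus $\tau_r(G,v)\ge nt/8\ge c\,\Phi(n,r)$. ∎

### 4.4. Description of the layered graphs

From now on, $K$ is a free integer parameter with $3\le K\le L/10$. Put
$$
h=2^K,\qquad m=h^6,\qquad w=L/K,\qquad J=\lfloor\log_2n\rfloor-K-2 .
$$
Note that $10K\le J-1\le2L$. The graph $G(n,K)$ consists of a core $V_0$ and layers $V_1,\dots,V_{J+1}$.

**The core.** Take $V_0=\{1,\dots,h\}^6$, and join two vertices if they differ in exactly one coordinate. The $h^3$ vertices whose last three coordinates equal $1$ are called *ports*. Each port will receive one neighbour in $V_1$.

Fix an involution of $\{1,\dots,h\}$ without fixed points. Join each non-port vertex to the vertex obtained by applying this involution to its first two coordinates. All core vertices will then have degree $d_0=6h-5$.

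The Laplacian of a Cartesian power of $K_h$ has spectral gap $h$. Hence, writing $\bar f$ for the mean of $f$ over $V_0$,
$$
\sum_{\text{core edges }xy}(f(x)-f(y))^2\ge h\sum_{x\in V_0}(f(x)-\bar f)^2 . \tag{7}
$$

**The layers.** For $1\le j\le J$, put
$$
e_j=\Big\lceil\frac{K(J-j)}{J-1}\Big\rceil,\qquad b_j=2^{j-1}h,\qquad n_j=|V_j|=2^{e_j}b_j .
$$
Split the ports into $n_1=h^2$ groups of size $b_1=h$, and join each group to its own vertex of $V_1$.

For $1\le j<J$, the number $b_{j+1}$ divides $n_j$. Join $V_j$ to $V_{j+1}$ by $n_j/b_{j+1}$ disjoint complete bipartite graphs. Each has $b_{j+1}$ vertices in $V_j$ and $n_{j+1}b_{j+1}/n_j\in\{2b_j,4b_j\}$ vertices in $V_{j+1}$.

The sizes $n_j$ are nondecreasing and at least double every two layers. So $m+\sum_{j\le J}n_j\le5n_J$, while $8n_J\le n<16n_J$. Place the remaining $n_{J+1}\in[3n_J,16n_J)$ vertices in $V_{J+1}$, and join each of them to all of $V_J$.

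The resulting graph is connected and has exactly $n$ vertices. All vertices of $V_j$ have the same degree $d_j$, with $d_j\in\{3b_j,5b_j\}$ for $1\le j<J$. Put $z_j=\mu(V_j)$, and let $c_j$ be the sum of $1/(d_xd_y)$ over the edges between $V_j$ and $V_{j+1}$. With $e_{J+1}=0$, the construction gives
$$
z_0\asymp h^5,\qquad z_j\asymp2^{e_j}\ \ (j\ge1),\qquad c_j\asymp z_{j+1}\ \ (j\ge0),\qquad q\le C, \tag{8}
$$
where $\asymp$ means equality up to absolute constant factors. Since $e_j$ decreases by one every $O(w)$ layers,
$$
\sum_{i>j}z_i\le Cwc_j\qquad(0\le j\le J). \tag{9}
$$

**Lemma 9.** *The following hold on $G(n,K)$.*

(a) *If $f$ vanishes on $V_0$, then $\|f\|^2\le Cw^2\mathcal E(f)$.*

(b) *If $w\le h^4$, then every $f$ satisfies $\|f\|^2\le Cw^2\mathcal E(f)+C\|f1_{V_0}\|^2$.*

(c) *If $f$ vanishes at some vertex of $V_0$, then $\|f1_{V_0}\|^2\le Cm\,\mathcal E(f)$.*

*Proof.* Let $f_j$ be the root mean square of $f$ over $V_j$ for $j\ge1$, and over the ports for $j=0$. The bipartite graphs between these sets are biregular. The triangle inequality in $\ell^2$ of their edge sets therefore gives
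$$\mathcal E(f)\ge\sum_jc_j(f_{j+1}-f_j)^2.$$
Apply Fact 2 to $f_j-f_0$, using (8) and (9). Since $\sum_{j\ge1}z_j\le Cwh$, we obtain
$$
\sum_{j\ge1}z_jf_j^2\le Cw^2\mathcal E(f)+Cwh\,f_0^2 . \tag{10}
$$
This proves (a).

Next put $Q=\sum_{x\in V_0}(f(x)-\bar f)^2$. By (7), $Q\le Ch\,\mathcal E(f)$. Thus
$$
f_0^2\le2\bar f^{\,2}+2h^{-3}Q\le Ch^{-5}\|f1_{V_0}\|^2+Ch^{-2}\mathcal E(f).
$$
Substituting this in (10) proves (b).

In case (c), we have $\bar f^{\,2}\le Q$. Hence $\|f1_{V_0}\|^2=(Q+m\bar f^{\,2})/d_0\le Cm\,\mathcal E(f)$. ∎

### 4.5. Pairs of lineages under very weak selection

**Proposition 10.** *Suppose $0\le s\le(\log L/L)^3$, and choose $K$ with $L^{3/10}\le h<2L^{3/10}$. Then, on $G(n,K)$,*
$$\mathbb P_v(T>t)\le n^3e^{-ct/w^2}\qquad\text{for all } v \text{ and } t.$$

*Proof.* Here $w\asymp L/\log L$. In particular, $w\le h^4$, $m\le w^2$ and $sw^2=o(1)$.

Let $D_t(y,y')$ be the probability that $y$ and $y'$ have different types at time $t$. This function vanishes on the diagonal. A vertex $y$ copies a neighbour $x$ at rate $1/d_x$, and at the additional rate $s/d_x$ when $x$ is a mutant. An event of the second kind increases the indicator of $\{\eta(y)\ne\eta(y')\}$ by at most the indicator of $\{\eta(x)\ne\eta(y')\}$. So, off the diagonal,
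$$
\partial_tD_t\le(\Delta_1+\Delta_2+sB_1+sB_2)D_t,
$$
where a subscript indicates the variable acted on.

Work in $L^2(\mu\otimes\mu)$, and put $\mathcal E^{(2)}(D)=-\langle D,(\Delta_1+\Delta_2)D\rangle$. By (3),
$$
\tfrac12\partial_t\|D_t\|^2\le-\mathcal E^{(2)}(D_t)+2s\|D_t\|^2 .
$$
Apply Lemma 9(b) in the first variable. Then, for each $y\in V_0$, apply Lemma 9(b) and (c) to $D_t(y,\cdot)$, which vanishes at $y$. This gives
$$\|D_t\|^2\le C(w^2+m)\,\mathcal E^{(2)}(D_t)\le Cw^2\mathcal E^{(2)}(D_t).$$
Since $sw^2=o(1)$ and $\|D_0\|\le Z\le n$, we conclude that $\|D_t\|\le ne^{-ct/w^2}$. Finally, for any fixed $y$,
$$\mathbb P_v(T>t)\le\sum_{y'}D_t(y,y')\le n^2\|D_t\|. \qquad ∎$$

### 4.6. A supermartingale for stronger selection

For larger $s$, we need a larger core, and the core then becomes homogeneous more slowly than lineages cross the layers. The next result keeps these two rates separate.

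**Proposition 11.** *There is an absolute constant $s_0\in(0,1]$ with the following property. Suppose $(\log L/L)^3\le s\le s_0$, and put $K=\lceil10Ls^{1/3}\rceil$. Then, on $G(n,K)$,*
$$
\mathbb P_v(T>2t)\le h^C\rho_v\,e^{-st/48}+2n^2e^{-ct/w^2}\qquad\text{for all } v \text{ and } t.
$$

*Proof.* The constants below do not depend on $s_0$, which we take sufficiently small. The choice of $K$ gives $3\le K\le L/10$ and $h\ge L^6$. Hence
$$
sw^2\le s_0^{1/3},\qquad 1/h\le w^2/h\le s/L . \tag{11}
$$

*The mass outside the core.* The walk with generator $\Delta$, killed on entering $V_0$, projects to a birth–death chain on the layers. Let $g$ be its positive principal eigenfunction. Thus $g$ has a constant value $g_j$ on each $V_j$, and $\Delta g=-\lambda g$ outside $V_0$. We set $g_0=0$ and normalize so that $g_1=1$.

Lemma 9(a) gives $\lambda\ge cw^{-2}$. By (11), $s/\lambda$ is therefore as small as we wish. Summing the eigenvalue equation against $\mu$ gives
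$$
c_j(g_{j+1}-g_j)=\lambda\sum_{i>j}z_ig_i\qquad(0\le j\le J).
$$
It follows that $\sum_iz_ig_i=c_0/\lambda\le Chw^2$, and that $1\le g\le Chw^2$ outside $V_0$. Define
$$
A^+=d_0\langle g,\eta\rangle,\qquad A^-=d_0\langle g,\zeta\rangle,\qquad \Lambda=A^++A^-\le Ch^2w^2\le\frac m{4h}.
$$

Let $k$ be the number of mutants in the core. Outside $V_0$ we have $Bg\le qg\le Cg$. On $V_0$ we have $\Delta g=Bg\le1/d_1\le1/(3h)$. So (4) and self-adjointness give
$$
\mathcal LA^+\le-\frac\lambda2A^++\frac kh,\qquad \mathcal LA^-\le-\frac\lambda2A^-+\frac{m-k}h . \tag{12}
$$

*The core.* Let $\beta d_0$ be the number of core edges whose ends have different types. Then $k$ increases at rate $r\beta+I^+$ and decreases at rate $\beta+I^-$, where $I^\pm$ are the rates due to offspring from $V_1$. By (7),
$$
\frac{k(m-k)}{6m}\le\beta\le\min\{k,m-k\}. \tag{13}
$$
Each core vertex has at most one neighbour in $V_1$, and each vertex of $V_1$ carries weight $d_0/d_1\ge1$ in $A^\pm$. Hence
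$$
I^+\le\min\{(m-k)/h,\ 2A^+\},\qquad I^-\le\min\{k/h,\ 2A^-\}. \tag{14}
$$

*Construction of the supermartingale.* Put
$$
\psi=(1+sk)^{-2},\qquad \varphi=k\psi,\qquad \chi=(m-k)\psi,
$$
$$
F=k(m-k)\psi,\qquad H=A^+\chi+A^-\varphi .
$$
Combining Fact 3 with (13) and (14), and using $1/h\le s$, we obtain
$$
\mathcal LF\le-\Big(\frac s{24}-\frac4h\Big)F+8H, \tag{15}
$$
$$
\mathcal L\varphi\le Cs\varphi+I^+\psi,\qquad \mathcal L\chi\le Cs\chi+4I^-\psi . \tag{16}
$$

We claim that $A^-I^+\psi\le H/h$. If $k\ge m/2$, then $I^+\le k/h$, so $A^-I^+\psi\le A^-\varphi/h$. If $k<m/2$, then $\psi\le2\chi/m$, so $A^-I^+\psi\le4\Lambda A^+\chi/m\le A^+\chi/h$. The symmetric argument gives $A^+I^-\psi\le H/h$.

No transition changes both $k$ and $A^\pm$. Therefore, by (12) and (16),
$$
\begin{aligned}
\mathcal LH&=\chi\,\mathcal LA^++\varphi\,\mathcal LA^-+A^+\mathcal L\chi+A^-\mathcal L\varphi\\
&\le-\Big(\frac\lambda2-Cs\Big)H+\frac{2F}h\ \le\ -\frac\lambda4H+\frac{2F}h .
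\end{aligned}
$$
Put $\Psi=F+64H/\lambda$. By (15) and (11),
$$
\mathcal L\Psi\le-\Big(\frac s{24}-\frac4h-\frac{128}{\lambda h}\Big)F-8H\le-\frac s{48}\Psi .
$$
Hence $e^{st/48}\Psi(S_t)$ is a nonnegative supermartingale.

*Absorption.* The quantities $m,d_0,Z,\Lambda,1/\lambda$ and $\max g$ are all at most $h^C$. For $v\in V_0$, we have $\Psi(\{v\})\le m+64\Lambda/\lambda$ and $Y(\{v\})=1/(d_0Z)$. For $v\notin V_0$, we have $\Psi(\{v\})=64md_0\,g(v)\mu_v/\lambda$. In both cases,
$$\Psi(\{v\})\le h^CY(\{v\})\le h^C\rho_v.$$
Whenever $0<k<m$, we have $\Psi\ge F\ge1/(8m)$. By the maximal inequality, the probability that $0<k<m$ at some time $\ge t$ is at most $h^C\rho_ve^{-st/48}$.

Outside this event, either $k=0$ throughout $[t,2t]$ or $k=m$ throughout $[t,2t]$. Applying (12) from time $t$ until $k$ first leaves $0$ gives
$$
\mathbb E_v\big[A^+(S_{2t});\ k=0\text{ on }[t,2t]\big]\le\Lambda e^{-\lambda t/2}\le ne^{-\lambda t/2}.
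$$
If a mutant remains outside the core, then $A^+\ge1/n$. So the first alternative contributes at most $n^2e^{-\lambda t/2}$ to $\mathbb P_v(T>2t)$. The second is handled in the same way, using $A^-$. ∎

### 4.7. Proofs of Theorem 2 and the corollaries

*Proof of Theorem 2.* First suppose $s\le s_0$. Since $\rho_v\ge n^{-2}$, Propositions 10 and 11 provide a graph on which
$$
\mathbb P_v(T>t)\le\rho_v\,e^{-t/t_*}\qquad\text{for all } v \text{ and all } t\ge t_* .
$$
For $s\le(\log L/L)^3$, we may take
$$t_*=CLw^2\le\frac{CL^3}{(\log L)^2}.$$
For $(\log L/L)^3<s\le s_0$, we may take
$$t_*=C(K/s+Lw^2)\le CLs^{-2/3}.$$
In both cases, $nt_*\le C\Phi(n,r)$. By (5),
$$
\begin{aligned}
\tau_r(G,v)&=4n\int_0^\infty\mathbb P_v(N>4nt\mid\mathrm{Fix})\,dt\\
&\le4nt_*+4n\int_{t_*}^\infty\big(e^{-t/t_*}+n^2e^{-2nt/3}\big)\,dt\le Cnt_* .
\end{aligned}
$$

For $s>s_0$, take $G=K_n$. When there are $k$ mutants, a step changes their number with probability at least $k(n-k)/n^2$. The embedded random walk moves up with probability $r/(r+1)$. It therefore visits each level at most $(r+1)/(r-1)$ times on average, and it reaches $n$ with probability at least $1-1/r$. Hence
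$$
\tau_r(K_n,v)\le\frac{r(r+1)}{(r-1)^2}\sum_{k=1}^{n-1}\frac{n^2}{k(n-k)}\le CnL . \qquad ∎
$$

*Proof of Corollary 3.* In the process with $n$ distinct types, the descendants of $v$ evolve as a neutral mutant started at $v$. Conditioning on the winning type gives $\tau(G)=\sum_v\rho_v\tau_1(G,v)$, where $\sum_v\rho_v=1$. Now apply Theorems 1 and 2 with $r=1$. ∎

*Proof of Corollary 4.* For fixed $r>1$ and large $n$, we have $\Phi(n,r)=(1+s^{-2/3})nL$. Divide by (1), and note that $s(1+s^{-2/3})/(s+2)\asymp\min\{1,s^{1/3}\}$. ∎

## 5. Comparison with the well-mixed population

In the neutral case, the layered graphs reach consensus in a polylogarithmic number of generations, whereas $K_n$ needs about $n$ generations. For a small fixed advantage $s$, they replace the factor $s^{-1}$ in (1) by $s^{-2/3}$, and Theorem 1 shows that this exponent is optimal.

These statements are asymptotic, and we have not optimized the constants. They are therefore consistent with the computations in [13] for small graphs. Our results do not decide whether $K_n$ has the best leading constant when $r$ is large, and they do not cover weighted or directed graphs.

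## Appendix

The first estimate is a coupon-collector bound that is uniform in the fitness.

**Fact 1.** *For every $r\ge1$ and $j=\lfloor nL/20\rfloor$, we have $\mathbb P_v(N\le j,\ \mathrm{Fix})\le n^{-2}/2$.*

*Proof.* On this event, there is a step $i\le j$ at which there are exactly $\lceil n/2\rceil$ mutants, and after which their number never falls below $n/2$. Fix $i$, and condition on the past up to step $i$, with $\lceil n/2\rceil$ mutants present. Since $\sum_yq(y)=n$, at least $n/5$ residents $y$ have $q(y)<4$.

Let $M$ count those of them that have not yet received a mutant offspring. Freeze $M$ if the number of mutants falls below $n/2$. In each step, $M$ decreases by at most one, and it does so with conditional probability at most $8M/n$. So, for $a\in[0,1]$, its next value $M'$ satisfies
$$
\mathbb E\big[(1-a)^{M'}\mid\text{past}\big]\le(1-a)^M+\frac{8M}n\,a(1-a)^{M-1}\le\big(1-a(1-8/n)\big)^M .
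$$
Iterate this $j$ times, starting from $a=1$ and using $0^0=1$. The probability that $M$ reaches $0$ within $j$ steps is then at most
$$\big(1-(1-8/n)^j\big)^{n/5}\le e^{-\sqrt n/5}.$$
A union bound over $i$ finishes the proof. ∎

The second is a Hardy inequality on a path, proved by the usual Cheeger argument.

**Fact 2.** *Suppose that positive numbers $z_j$ and $c_j$ satisfy (9), that $c_j\le Cz_{j+1}$ for $j\ge0$, and that $c_j\le Cz_j$ for $j\ge1$. If $u_0=0$, then*
$$
\sum_{j=1}^{J+1}z_ju_j^2\le Cw^2\sum_{j=0}^Jc_j(u_{j+1}-u_j)^2 .
$$

*Proof.* Denote the sums on the left and right by $X$ and $E$. Summation by parts, (9) and the Cauchy–Schwarz inequality give
$$
X=\sum_{j=0}^J(u_{j+1}^2-u_j^2)\sum_{i>j}z_i\le Cw\sum_{j=0}^Jc_j|u_{j+1}-u_j|\,|u_{j+1}+u_j|\le Cw\sqrt{EX}. \qquad ∎
$$

The last fact concerns the functions of Section 4.6. For a function $f$ of $k$, write
$$\nabla^\pm f(k)=f(k\pm1)-f(k),\qquad \delta f=r\nabla^+f+\nabla^-f.$$
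In that section, $\mathcal Lf=\beta\,\delta f+I^+\nabla^+f+I^-\nabla^-f$.

**Fact 3.** *If $s>0$ is below an absolute constant, then the following hold at every integer $k$ for which the arguments involved lie in $[0,m]$:*
$$
\begin{aligned}
\delta F&\le-sm\psi/4, & \nabla^+F&\le\chi, & \nabla^-F&\le4\chi+4\varphi,\\
\delta\varphi&\le Cs\psi, & \nabla^+\varphi&\le\psi, & \nabla^-\varphi&\le4\psi,\\
\min\{k,m-k\}\,\delta\chi&\le Cs\chi, & \nabla^+\chi&\le0, & \nabla^-\chi&\le4\psi+C\chi/k .
\end{aligned}
$$

*Proof.* Regard the functions as defined for real $k\in[0,m]$, and put $y=sk$. The function $\psi$ is decreasing and changes by a factor of at most $4$ over a unit interval. This gives the middle column.

We have
$$
\psi'=-\frac{2s}{(1+y)^3},\qquad \varphi'=\frac{1-y}{(1+y)^3},\qquad \varphi''=\frac{s(2y-4)}{(1+y)^4}.
$$
In particular, $|\varphi'|\le\psi$ and $|\psi'|\le2\psi/k$. The right column now follows from the identities
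$$\nabla^-F=(m-k)\nabla^-\varphi+\varphi(k-1),\qquad \nabla^-\chi=\psi(k-1)+(m-k)\nabla^-\psi.$$

For the left column, note that $\delta f$ is the second difference of $f$ plus $s\nabla^+f$. The bound on $\delta\varphi$ follows from $|\varphi''|\le Cs\psi$. Next,
$$
\chi''=\frac{6s^2(m-k)}{(1+y)^4}+\frac{4s}{(1+y)^3}.
$$
Multiplying the first term by $k$, or the second by $m-k$, gives at most $Cs\chi$. For $1\le k\le m-1$, the same bounds hold up to constants when the terms are evaluated anywhere in $[k-1,k+1]$. This proves the bound on $\delta\chi$.

Finally, a direct calculation gives
$$
F''+sF'=-\psi\left[s(m-k)\frac{y^2-2y+3}{(1+y)^2}+\frac{y^2-y+2}{1+y}\right]\le-\frac{(1+sm)\psi}3,
$$
because both numerators are at least $(1+y)^2/3$. Also, $|F''|\le C(1+sm)\psi$ and $|F'''|\le Cs(1+sm)\psi$. Taylor's theorem therefore yields
$$\delta F\le-(1/3-Cs)(1+sm)\psi\le-sm\psi/4. \qquad ∎$$
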